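\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\ep}{\varepsilon}
\def\eop{\hfill$\Box$}

\begin{document}
\title{Minimax limits and consistent estimation criteria for the number of spikes below the phase transition}
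\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how accurately the number $k$ of spikes in a spiked covariance model can be estimated when the spikes may be too weak to create outlying sample eigenvalues. Let $p/n\to c$, and suppose that there are at most $K$ spikes, where $K\to\infty$ and $K=o(p)$. Each spike has signal-to-noise ratio at least $r\sqrt c$, where $r<1$. In the standard spiked model with known noise level, the minimax error is
\[
(1+o(1))\,\frac K2\,\sech^2\Big\{(1+o(1))\frac2\pi\arctan(\sqrt r)\log K\Big\}.
\]
Hence the error is $K^{1-(4/\pi)\arctan\sqrt r+o(1)}$ for fixed $r$, and it is $o(K)$ if and only if $r\log^2K\to\infty$. Both conclusions remain true when the noise level is unknown. They are attained by a criterion that uses neither $r$ nor $K$, needs only four moments, and permits arbitrarily large spikes. In the general spiked model, whose bulk eigenvalues are unknown, we find a different transition. For $c\ge1$ and $K=p^\alpha$, the error is $o(K)$ when $\alpha$ exceeds an explicit value $\alpha_0$, and no estimator improves asymptotically on the guess $K/2$ when $\alpha<\alpha_0$. For $c=1$ this value is $(1-r)/(1+r)$.
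\end{abstract}

\section{Introduction}

Deciding how many components to keep is a basic step in principal component analysis, factor analysis and array processing. The usual framework is the spiked covariance model. One observes independent mean zero vectors $x_1,\ldots,x_n\in\mathbb R^p$ whose covariance $\Sigma$ has eigenvalues $\lambda_1\ge\cdots\ge\lambda_p$. The first $k$ eigenvalues are the spikes, and the others form the bulk. The bulk is constant in the standard model \citep{J01} and may vary in the general model \citep{BY12,KML23}. The signal-to-noise ratio (SNR) is $\lambda_k/\lambda_{k+1}-1$.

When $p/n\to c$, a spike in the standard model creates an outlying sample eigenvalue only if its SNR exceeds $\sqrt c$ \citep{BBP05,BS06}. This is the BBP phase transition. The consistency theory for estimators of $k$ rests on such outliers; see \citet{KN09}, \citet{PY14}, \citet{BCF18}, \citet{FGZ22} and \citet{KML23}. The same is true of work that lets $k$ diverge, such as \citet{CHP20}, \citet{HZGZ} and \citet{JVBGG}. Our starting point is \citet{HZGZ}. Their information criteria recover $k$ for $k=o(n^{1/3})$ with Gaussian data and for $k=o(n^{1/4})$ under moment conditions, provided that every spike is above the transition.

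Below the transition, a bounded number of spikes cannot be detected with vanishing error, although tests with nontrivial power exist \citep{OMH13,OMH14,D17,JO20}. Such spikes are customarily left out of the count \citep{NE08}. This leaves open the natural question about a diverging $k$: how well can the spikes be counted when they are numerous and weak? We address it in three parts.

The first part concerns the standard model. We show that the BBP transition is no barrier to relative consistency, $\hat k/k\to1$. At any fixed SNR below $\sqrt c$, the best possible error is $k^{\omega+o(1)}$, with an explicit $\omega<1$. The barrier to relative consistency lies much lower, at an SNR of order $1/\log^2k$. When the noise level is known, we also find the limiting error throughout this critical window.

The second part concerns the general model, in which the bulk is only known to lie below a given level. An unknown bulk can imitate many weak spikes. We prove that the spikes can be counted once their number exceeds a certain power of $p$, and we identify this power exactly when $c\ge1$.

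The third part concerns estimation criteria. Rather than looking for outliers, we select the smallest number of spikes for which the Marchenko--Pastur equation fits the sample spectrum up to its natural fluctuations. The resulting estimators do not require the SNR or a bound on $k$.

\textbf{Main contributions.} Theorem~\ref{thm1} gives the minimax error in the standard model, for any diverging number of spikes up to a small multiple of $p$. Theorem~\ref{thm2} gives the phase transition in the general model. Theorems~\ref{thm3} and~\ref{thm4} show that the proposed criteria achieve these rates and thresholds under four moments, with no condition on the eigenvectors and no upper bound on the spikes. To our knowledge, these are the first results that count spikes consistently below the BBP transition.

Several ideas come from other problems. Fitting the Marchenko--Pastur equation was proposed by \citet{EK08}, and reporting the simplest model that fits is the one-sided principle of \citet{D88}. Chebyshev approximation and moment-matching priors solved the problem of support size estimation in \citet{WY19}. The use of duality and complex analysis to obtain minimax exponents appears in \citet{PSW17} and \citet{PW19}. For moment methods applied to spectra and to generalized or effective ranks, see \citet{KV17}, \citet{KO17} and \citet{TV21}.

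Section~\ref{sec2} states the minimax limits, Section~\ref{sec3} introduces the criteria, and Section~\ref{sec4} lists what remains open. The proofs are in the Supplementary Materials that follow.

\section{Minimax limits for the number of spikes}\label{sec2}

We write $\|\cdot\|$ and $\|\cdot\|_F$ for the spectral and Frobenius norms, $\C^+$ for the upper half-plane, $\mathbb D$ for the unit disc and $\delta_x$ for a unit mass at $x$. Let $X=[x_1,\ldots,x_n]^\top$, and let $d_1\ge\cdots\ge d_p$ be the eigenvalues of $S=X^\top X/n$. A constant $M_4\ge3$ is fixed throughout.

\begin{assumption}\label{a1}
$x_i=\Sigma^{1/2}y_i$, where the entries $Y_{ij}$ of $Y=[y_1,\ldots,y_n]^\top$ are independent and identically distributed, with mean $0$, variance $1$ and $\E Y_{ij}^4\le M_4$.
\end{assumption}

\begin{assumption}\label{a2}
$n,p\to\infty$, $p/n\to c\in(0,\infty)$, and $K=K_n$ is a sequence of integers tending to infinity.
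\end{assumption}

For $\theta=\theta_n>0$, consider the following classes of covariance matrices with $0\le k\le K$ spikes:
\begin{align*}
\cS(K,\theta)&:\quad \lambda_k\ge(1+\theta)\sigma^2,\quad \lambda_{k+1}=\cdots=\lambda_p=\sigma^2\ \text{ for some }\sigma^2>0,\\
\cG(K,\theta)&:\quad \lambda_k\ge1+\theta,\quad 1\ge\lambda_{k+1}\ge\cdots\ge\lambda_p\ge0.
\end{align*}
The condition on $\lambda_k$ is void when $k=0$. Let $\cS_1(K,\theta)$ be the part of $\cS(K,\theta)$ with $\sigma^2=1$, which describes a known noise level. The minimax error of a class $\mathcal C$ is
\[
\cR(\mathcal C)=\inf\Big\{\Delta:\ \text{some real-valued }\hat k(X)\text{ satisfies }\sup\PP(|\hat k-k|>\Delta)\le1/4\Big\}.
\]
The supremum is over $\Sigma\in\mathcal C$ and over the laws allowed by Assumption~\ref{a1}. Any level in $(0,1/2)$ could replace $1/4$. Guessing $K/2$ shows that $\cR\le K/2$. Put
\[
r=\frac{\theta}{\sqrt c},\qquad b_n=\frac2\pi\arctan(\sqrt r)\log K,
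\]
so that the BBP transition is at $r=1$.

\begin{theorem}\label{thm1}
Suppose Assumptions \ref{a1}--\ref{a2} hold and $r\le r_0$ for a constant $r_0<1$. For every $\delta\in(0,1)$ there is $\kappa>0$ such that, if $K\le\kappa p$, then for all large $n$,
\begin{equation}\label{main}
(1-\delta)\frac K2\sech^2\{(1+\delta)b_n\}\le\cR(\cS_1(K,\theta))\le(1+\delta)\frac K2\sech^2\{(1-\delta)b_n\}.
\end{equation}
The lower bound also holds for $\cS(K,\theta)$, and so does the upper bound if $b_n\to\infty$.
\end{theorem}

The lower bound uses only Gaussian data and spikes smaller than $1+\sqrt c$. It applies to every function of $X$, including those that use the sample eigenvectors.

\begin{corollary}\label{cor}
In Theorem~\ref{thm1}, let $K=o(p)$, and let $\cR$ be the minimax error of either $\cS_1(K,\theta)$ or $\cS(K,\theta)$.
\begin{enumerate}
\item[(i)] For fixed $r$, we have $\cR=K^{\omega(r)+o(1)}$, where $\omega(r)=1-\frac4\pi\arctan\sqrt r$.
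\item[(ii)] $\cR/K\to0$ if and only if $\theta\log^2K\to\infty$.
\item[(iii)] If $\sqrt r\log K\to\beta\in[0,\infty)$, then $\cR(\cS_1(K,\theta))/K\to\frac12\sech^2(2\beta/\pi)$.
\end{enumerate}
\end{corollary}

For example, $\omega(1/3)=1/3$. Thus $K$ spikes at one third of the BBP threshold can be counted with error $K^{1/3+o(1)}$, and no better. The exponent decreases to zero as $r\uparrow1$, in agreement with exact recovery above the transition \citep{HZGZ}. The logarithm in (ii) is that of the number of spikes, however slowly this number grows with $p$.

We turn to the general model. For $0<h\le1$ and $0<r<1$, put $s=4r/(1+r)^2$ and $\varpi=(1-h)^2/(4h)$. Define $\alpha_0(h,r)\in(0,1)$ by
\begin{equation}\label{alpha}
\frac1{\alpha_0(h,r)}=1+\frac1\pi\sqrt{\frac{1+\varpi}{1-s}}\int_0^s\sqrt{\frac{s-v}{v(1+\varpi v)}}\,\frac{dv}{1-v}.
\end{equation}
This function is continuous, and $\alpha_0(1,r)=(1-r)/(1+r)$.

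\begin{theorem}\label{thm2}
Suppose Assumptions \ref{a1}--\ref{a2} hold, $\theta\in(0,\sqrt c)$ is fixed, and $K=\lfloor p^\alpha\rfloor$ with $0<\alpha<1$. Let $h=\min(1,c^{-1/2})$.
\begin{enumerate}
\item[(i)] If $\alpha<\alpha_0(h,\theta/\sqrt c)$, then $\cR(\cG(K,\theta))=(1+o(1))K/2$.
\item[(ii)] If $\alpha>\alpha_0(h,h\theta)$, then $\cR(\cG(K,\theta))\le Kp^{-\delta}$ for some $\delta>0$ and all large $n$.
\end{enumerate}
When $c\ge1$, the two thresholds are equal.
\end{theorem}

The two models therefore behave very differently. With a constant bulk and a fixed SNR, it is enough that $k\to\infty$. With an unknown bulk, polynomially many spikes are needed. For instance, let $c\le1$ and $r<1/2$. At $K=\lfloor p^{1/3}\rfloor$, the boundary of the range in \citet{HZGZ}, no estimator in the general model improves asymptotically on guessing $K/2$.

\section{Consistent criteria for estimating $k$}\label{sec3}

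For $z\in\C^+$, let
\[
\hat m(z)=\frac1n\tr(XX^\top/n-z)^{-1},\qquad \hat w(z)=-1/\hat m(z).
\]
A candidate spectrum is a positive measure $\nu$ of mass $p$ on $[0,\infty)$. The true spectrum is $\nu_\Sigma=\sum_j\delta_{\lambda_j}$. The residual of the Marchenko--Pastur equation at $\nu$ is
\[
e(z;\nu)=n\{1+z\hat m(z)\}-\int\frac{\lambda\hat m(z)}{1+\lambda\hat m(z)}\,d\nu(\lambda).
\]
Both terms are of order $n$, but $e(z;\nu_\Sigma)$ is bounded in probability (Lemma~\ref{L1}). Given a scale $\hat s>0$, we measure the lack of fit by
\[
Q(\nu)=\int_{\C^+}|e(\hat sz;\nu)|\exp\{-|z|-1/\im z\}\,dA(z),
\]
where $dA$ is area measure. Given families $\cM(k')$ of spectra with at most $k'$ spikes, define
\begin{equation}\label{crit}
\hat k=\min\Big\{k'\in\{0,\ldots,p\}:\ \inf_{\nu\in\cM(k')}Q(\nu)<\log(k'+2)\Big\},
\end{equation}
with $\hat k=p$ if the set is empty. The residual is affine in $\nu$, so $Q$ is convex.

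\subsection{Standard spiked covariance model}

Let $\cM(k')$ consist of the measures $(p-k')\delta_s+\mu$, where $s>0$ and $\mu$ is a positive measure of mass $k'$ on $[s,\infty)$. Take $\hat s=d_{\lceil\min(n,p)/2\rceil}$, and call the resulting estimator $\hat k_S$. We set $\hat k_S=0$ if $\hat s=0$. This estimator is scale invariant. When $\sigma^2=1$ is known, we fix $s=\hat s=1$ and call the estimator $\hat k_1$.

\begin{theorem}\label{thm3}
Suppose Assumptions \ref{a1}--\ref{a2} hold and $0<r\le1$. For every $\delta\in(0,1)$ there are $\kappa,C>0$ such that, if $K\le\kappa p$, then
\[
\PP\big[k-(1+\delta)K\sech^2\{(1-\delta)b_n\}\le\hat k_1\le\max(k,\log K)\big]\to1
\]
uniformly over $\cS_1(K,\theta)$, and
\[
\PP\big[k-CK\sech^2\{(1-\delta)b_n\}\le\hat k_S\le\max(k,\log K)\big]\to1
\]
uniformly over $\cS(K,\theta)$. The convergence is also uniform over the laws in Assumption~\ref{a1}.
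\end{theorem}

Since the estimators do not involve $K$ or $\theta$, the theorem may be applied with $K=k$. If $k\to\infty$, $k=o(p)$ and $r$ is fixed, then
\[
k-k^{\omega(r)+o(1)}\le\hat k_S\le k
\]
with probability tending to one. Moreover, $\hat k_S/k\to1$ in probability whenever $\mathrm{SNR}\cdot\log^2k\to\infty$. Compared with the criteria of \citet{BCF18} and \citet{HZGZ}, no gap condition is needed and $k$ may be much larger. The price is an approximate count, which Theorem~\ref{thm1} shows to be unavoidable.

\subsection{General spiked covariance model}

Now let $\cM(k')$ consist of all candidate spectra with $\nu((1,\infty))\le k'$. Take $\hat s=1$, and call the estimator $\hat k_G$.

\begin{theorem}\label{thm4}
Under the conditions of Theorem~\ref{thm2}(ii), there is $\delta>0$ such that
\[
\PP\big[k-Kp^{-\delta}\le\hat k_G\le\max(k,\log K)\big]\to1,
\]
uniformly over $\cG(K,\theta)$ and over the laws in Assumption~\ref{a1}.
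\end{theorem}

The bound $\lambda_{k+1}\le1$ is the normalization that \citet{FGZ22} and \citet{HZGZ} use for correlation matrices. Here it is imposed on $\Sigma$ itself.

The same mechanism underlies all four theorems. The data determine the function $w\mapsto\sum_j(w-\lambda_j)^{-1}$ up to a bounded error outside a disc centred at the noise level. Weak spikes are poles inside that disc, so counting them is a problem of analytic continuation. The exponent $\omega(r)$ is the harmonic measure of the slit $[r,1]$ seen from the centre of $\mathbb D$. An unknown bulk adds a second slit.

\section{Discussion}\label{sec4}

Some questions remain. We have not found the constant in the critical window when $\sigma^2$ is unknown, or the exponent when $K/p$ tends to a constant that is not small. In the general model, the thresholds of Theorem~\ref{thm2} do not match for $c<1$, and we do not identify the best $\delta$. All results are asymptotic. The threshold $\log(k'+2)$ in \eqref{crit} would need calibration in finite samples, and we report no numerical study.

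\newpage
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\thelemma}{S\arabic{lemma}}
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{section}{0}
\setcounter{equation}{0}
\begin{center}{\Large\bf Supplementary Materials}\end{center}

\section{Auxiliary lemmas}

Assumptions \ref{a1}--\ref{a2} are in force. We argue along arbitrary sequences of covariances and entry laws, which gives the stated uniformity. Constants may depend on $c$, $M_4$ and the fixed parameters of each proof, but not on $n$. We use the following standard results.
\begin{itemize}
\item The symmetrization, contraction and bounded differences inequalities, and the Efron--Stein inequality $\Var f\le\sum_i\E|f-f_i|^2$, where $f_i$ is any function that does not depend on the $i$th of the independent arguments of $f$ \citep{BLM13}.
\item The Marchenko--Pastur law for $Y^\top Y/n$ under Lindeberg's condition \citep[Theorem~3.10]{BS10}.
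\item The two-constants theorem \citep[Chapter~4]{R95}. If the boundary of a bounded domain is divided into sets $E_i$ with harmonic measures $\omega_i$, then every polynomial $g$ satisfies $|g(x)|\le\prod_i(\sup_{E_i}|g|)^{\omega_i(x)}$ in the domain.
\item The Riesz decomposition \citep[Chapter~4]{R95}. A nonnegative superharmonic function on $\mathbb D$ whose greatest harmonic minorant is zero is the Green potential of a positive measure. This measure does not charge open sets on which the function is harmonic.
\end{itemize}

The first two lemmas serve the upper bounds.

\begin{lemma}\label{L1}
Let $\chi(z)=1+|z|+1/\im z$. There are $\kappa,C>0$ with the following property. If $\lambda_{k+1}\le1$ and $k\le\kappa p$, there is an event $\cE$ with $\PP(\cE)\to1$ such that, for all $z\in\C^+$,
\[
\im\hat m(z)\ge C^{-1}\chi(z)^{-C}\ \text{ on }\cE,\qquad \E\big[|e(z;\nu_\Sigma)|1_{\cE}\big]\le C\chi(z)^C.
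\]
\end{lemma}

For a candidate spectrum $\nu'$, write
\[
D(w)=\int\frac{d(\nu_\Sigma-\nu')(\lambda)}{w-\lambda},\qquad\text{so that }D(\bar w)=\overline{D(w)}.
\]

\begin{lemma}\label{L2}
Consider either $\Sigma\in\cS_1(K,\theta)$, $\hat k\in\{\hat k_1,\hat k_S\}$ and $R_0=\sqrt c$, or $\Sigma\in\cG(K,\theta)$, $\hat k=\hat k_G$ and $R_0=\max(1,\sqrt c)$. Let $\cA$ be a compact subset of $\{w\in\C^+:|w-1|>R_0\}$. There are $\kappa,C>0$ such that, for $K\le\kappa p$, the following hold with probability tending to one.
\begin{enumerate}
\item[(i)] $\hat k\le\max(k,\log K)$.
\item[(ii)] If $\hat k<k$, then some $\nu'\in\cM(\hat k)$ satisfies $\sup_{\cA}|D|\le C\log K$.
\end{enumerate}
\end{lemma}

The next two lemmas serve the lower bounds.

\begin{lemma}\label{L3}
Let $\rho\in(0,1)$ and $h=\min(1,c^{-1/2})$. There are $\kappa,C>0$ such that the following holds for large $n$ and $P\le\kappa p$. Let $\pi_0,\pi_1$ be probability measures on $[-h,1]$ with
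\[
\Big|\int x^m\,d(\pi_0-\pi_1)\Big|\le\epsilon\qquad\text{for all }m\ge1.
\]
Let $\PP_i$ be the law of Gaussian data $X$ with random covariance
\[
\Sigma=I+\rho\sqrt c\sum_{j=1}^P\xi_jv_jv_j^\top,
\]
where $(v_j)$ is a uniformly distributed orthonormal frame and the $\xi_j$ are drawn independently from $\pi_i$. Then $d_{\rm TV}(\PP_0,\PP_1)\le CP(\epsilon+e^{-n/C})$.
\end{lemma}

\begin{lemma}\label{L4}
Let $0<r<1$, $a=(1-r)/(1+r)$ and $\zeta=\arccos a=2\arctan\sqrt r$. Let $\tau>0$ satisfy
$\epsilon_*:=\sinh(\tau\zeta)/\{2a\sinh(\tau\pi/2)\}<1$. There are probability measures $\pi_1$ on $[r,1)$ and $\pi_0$ on $\{0\}\cup[r,1)$ such that
\[
\pi_0(\{0\})\ge(1-\epsilon_*)\sech^2(\tau\zeta/2),\qquad
\sup_{m\ge1}\Big|\int x^m\,d(\pi_0-\pi_1)\Big|\le\frac{\tau}{a\sinh(\tau\pi/2)}.
\]
\end{lemma}

The last lemma explains formula \eqref{alpha}.

\begin{lemma}\label{L5}
Let $0<h\le1$, $0<r<1$, $\cI=[-h,0]$ and $\cJ=[r,1]$. Let $\omega_\cI,\omega_\cJ$ be the harmonic measures of these slits in $\mathbb D\setminus(\cI\cup\cJ)$. Put $\Phi_\alpha=\omega_\cI+\alpha\omega_\cJ$, extended by $1$ on $\cI$ and by $\alpha$ on $\cJ$.
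\begin{enumerate}
\item[(i)] If $\alpha<\alpha_0(h,r)$, then $\Phi_\alpha>\alpha$ on $(0,r)$.
\item[(ii)] If $\alpha_0(h,r)<\alpha\le1$, then $\Phi_\alpha$ is superharmonic on $\mathbb D$, and $\Phi_\alpha(x_*)<\alpha$ for some $x_*\in(0,r)$.
\end{enumerate}
\end{lemma}

These lemmas are proved in Section~\ref{secaux}.

\section{Proofs of main results}

Both lower bounds use the following observation. Suppose that two priors give probability tending to one to a class $\mathcal C$, and that the corresponding laws of $X$ have total variation distance tending to zero. Suppose also that, with probability tending to one, $k\le k_0$ under one prior and $k\ge k_1$ under the other. Then
\begin{equation}\label{two}
\cR(\mathcal C)\ge(k_1-k_0)/2\qquad\text{for large }n.
\end{equation}
Otherwise, comparing an estimator with $(k_0+k_1)/2$ would give a test whose two error probabilities sum to at most $1/2+o(1)$.

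\subsection{Proof of Theorem \ref{thm1} and Corollary \ref{cor}}

\emph{Lower bound.} Choose $\ep>0$ and $\rho\in(r_0,1)$ such that
\[
(1+\ep)\rho^{-1/2}\le1+\delta,\qquad(1+\ep)\tfrac4\pi\arctan\sqrt{r_0/\rho}<1.
\]
Apply Lemma~\ref{L4} with $r/\rho$ in place of $r$ and with $\tau=2(1+\ep)\log K/\pi$. Then $a$ is bounded below and $\zeta$ is bounded away from $\pi/2$. Hence $\epsilon_*\to0$, and the moments of $\pi_0$ and $\pi_1$ differ by $O(K^{-1-\ep}\log K)$. Lemma~\ref{L3} with $P=K$ gives $d_{\rm TV}(\PP_0,\PP_1)\to0$. Both priors are supported on $\cS_1(K,\theta)$.

Under $\pi_1$ we have $k=K$. Under $\pi_0$, the variable $K-k$ is binomial with mean at least $(1-o(1))K\sech^2(\tau\zeta/2)$. This mean tends to infinity, because $\sech^2y\ge e^{-2y}$ and $\tau\zeta/\log K$ is bounded away from $1$ by our second condition. So $K-k$ is asymptotic to its mean in probability. Concavity of $\arctan$ gives $\tau\zeta/2\le(1+\delta)b_n$, and \eqref{two} proves the lower bound in \eqref{main}. It extends to the larger class $\cS(K,\theta)$.

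\emph{Upper bound.} Apply Theorem~\ref{thm3} with $\delta/2$, and put $\Delta=(1+\delta/2)K\sech^2\{(1-\delta)b_n\}$. With probability tending to one, the estimator $\hat k_1+\Delta/2$ has error at most $\Delta/2+\log K$. Since $2b_n\le\log K$, we have $\Delta\ge K^\delta$, so the term $\log K$ is negligible. If $b_n\to\infty$, then
\[
\sech^2\{(1-\delta/2)b_n\}=o\big(\sech^2\{(1-\delta)b_n\}\big),
\]
and the bound for $\hat k_S$ gives the last assertion of the theorem.

When $K=o(p)$, Theorem~\ref{thm1} holds for every $\delta$. Part (i) of the corollary follows from $e^{-2y}\le\sech^2y\le4e^{-2y}$. For (ii), note that $b_n\to\infty$ if and only if $\theta\log^2K\to\infty$. Along a subsequence with bounded $b_n$, the lower bound is of order $K$. In (iii) we have $b_n\to2\beta/\pi$. \eop

\subsection{Proof of Theorem \ref{thm2}}

Part (ii) follows from Theorem~\ref{thm4}. For (i), continuity of $\alpha_0$ lets us choose $\rho<1$ and $r_1<1$ with $x_0:=r/\rho<r_1$ and $\alpha<\alpha_0(h,r_1)$. Let $\cI=[-h,0]$ and $\cJ=[r_1,1]$. By Lemma~\ref{L5}(i), $\ep:=\Phi_\alpha(x_0)-\alpha$ is positive. The three harmonic measures of $\cI$, $\cJ$ and $\partial\mathbb D$ sum to one. The two-constants theorem therefore gives, for every real polynomial $g$,
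\[
K|g(x_0)|\le p^{\Phi_\alpha(x_0)-\ep}|g(x_0)|\le p^{1-\ep}\sup_\cI|g|+p^{\alpha-\ep}\sup_\cJ|g|+p^{-\ep}\sup_{\partial\mathbb D}|g|.
\]
Fix $\delta\in(0,1/2)$ and put $K'=(1-\delta)K$. Regard the right side as a norm on the direct sum of the spaces of continuous functions on these three sets. Extend the functional $g\mapsto K'g(x_0)$ to this sum by the Hahn--Banach theorem. We obtain a real signed measure $\mu$ on $\cI\cup\cJ$ with
\[
|\mu|(\cI)\le p^{1-\ep},\qquad|\mu|(\cJ)\le p^{\alpha-\ep},\qquad\Big|K'x_0^m-\int x^m\,d\mu\Big|\le p^{-\ep}\quad(m\ge1).
\]

Take $P=\lfloor\kappa p\rfloor$, with $\kappa$ from Lemma~\ref{L3}. Let $\pi_1=(K'\delta_{x_0}+\mu^-)/P$ and $\pi_0=\mu^+/P$, each completed to a probability measure by an atom at $0$. Their moments differ by at most $p^{-\ep}/P$, so $d_{\rm TV}(\PP_0,\PP_1)\to0$.

Under both priors, every eigenvalue lies in $(0,1]$ or is at least $1+\theta$. The number of spikes is binomial. Its mean is $K'+o(K)$ under $\pi_1$ and $o(K)$ under $\pi_0$. In particular, both priors give probability tending to one to $\cG(K,\theta)$. By \eqref{two}, $\cR\ge(1-2\delta)K/2$ for large $n$. Since $\delta$ is arbitrary and $\cR\le K/2$, part (i) follows. \eop

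\subsection{Proof of Theorem \ref{thm3}}

By scale invariance we may take $\sigma^2=1$. Fix $\ep\in(0,\delta/3)$ and an even integer $N\ge1/\ep$. Let $M=2$ for $\hat k_1$ and $M=N+1$ for $\hat k_S$. Put
\[
L=\log K,\quad R=(1+\ep)\sqrt c,\quad\tau=\frac{2(1-\ep)L}{\pi M},\quad\ell=\lceil\ep L/M\rceil+1,\quad\eta=\tfrac12e^{-M/\ep}.
\]
Apply Lemma~\ref{L2} to
\[
\cA=\{w:(1+\ep/2)\sqrt c\le|w-1|\le(1+2\ep)\sqrt c,\ \im w\ge\eta R\}.
\]
It remains to bound $k-k'$ when $k'=\hat k<k$. In that case some $\nu'=(p-k')\delta_s+\mu'$ in $\cM(k')$ has $|D|\le CL$ on $\cA$. The rest of the proof is deterministic.

\emph{Step 1: the fitted noise level.} The measure $\nu_\Sigma-\nu'$ equals $p(\delta_1-\delta_s)$ plus a signed measure of total variation at most $4K$. Evaluating $D$ at $1+iR\in\cA$ gives
\[
\frac{p|s-1|}{R(R+|s-1|)}\le CL+\frac{4K}R.
\]
Hence $|s-1|\le CK/p$, which is at most $\ep\sqrt c/2$ for small $\kappa$. Let $s_0=\min(1,s)$, and use the coordinate $x=(w-s_0)/R$, also for the eigenvalues $\lambda$. Both spectra lie in $\{x\ge0\}$, and the true spikes lie in $\{x\ge r'\}$, where $r'=r/(1+\ep)<1$. On the circle $|x|=1$,
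\begin{equation}\label{Dcirc}
|D|\le CL\quad\text{if }|\im x|\ge\eta,\qquad|D|\le CK/|\im x|\quad\text{if }\im x\ne0.
\end{equation}

\emph{Step 2: a test function.} Let $a=(1-r')/(1+r')$, $\zeta=\arccos a=2\arctan\sqrt{r'}$ and $\beta=\sech(\tau\zeta)$. Define
\[
u(x)=\beta\,(1-x^2)^\ell\cosh\{\tau\arccos t(x)\},\qquad t(x)=a\,\frac{1+x}{1-x}.
\]
The map $t$ sends $\mathbb D$ onto the right half-plane, with $t(0)=a$ and $t(r')=1$. Because $\cosh$ is even, $\cosh(\tau\arccos t)$ is analytic off $(-\infty,-1]$. On the closed right half-plane we have $|\re\arccos t|\le\pi/2$, so its modulus is at most $e^{\tau\pi/2}$. For $t\ge1$ it equals $\cos(\tau\,\mathrm{arccosh}\,t)$.

Thus $u$ is analytic in $\mathbb D$ and continuous on $\overline{\mathbb D}$. Set $u(x)=0$ for real $x\ge1$. Then $u(0)=1$, the function $u$ is positive and decreasing on $[0,r']$, and $|u|\le\beta$ on $[r',\infty)$. On the circle,
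\begin{equation}\label{ucirc}
|u(x)|\le\beta\,(2|\im x|)^\ell e^{\tau\pi/2}.
\end{equation}

\emph{Step 3: a contour integral.} For $1\le m\le M$, Cauchy's formula gives
\[
\int u^m\,d(\nu_\Sigma-\nu')=\frac1{2\pi i}\oint_{|x|=1}u(x)^mD(w)\,dw.
\]
The factor $(1-x^2)^\ell$ justifies the exchange of integrals, and it makes any atom at $x=1$ contribute zero. Now use \eqref{Dcirc} and \eqref{ucirc}. On the arcs $|\im x|<\eta$, the inequality $(2\eta)^{\ell-1}\le1/K$ cancels the factor $K$ in \eqref{Dcirc}. Also $(2^\ell e^{\tau\pi/2})^M\le4^MK^{1-\ep+\ep\log2}\le4^MK^{1-\ep/4}$. Therefore
\begin{equation}\label{key}
\Big|\int u^m\,d(\nu_\Sigma-\nu')\Big|\le CLK^{1-\ep/4}\beta^m=o(K)\beta^m,\qquad1\le m\le M.
\end{equation}

\emph{Step 4: the case $s\le1$.} The atom of $\nu'$ of mass $p-k'$ is at $x=0$. For even $m\le M$ we have $0\le u^m\le1$ on $[0,\infty)$, so
\[
p-k'\le\int u^m\,d\nu'\le p-k+k\beta^m+o(K)\beta^m.
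\]
That is, $k-k'\le(1+o(1))K\beta^m$. For $\hat k_1$ we have $s=1$, and we take $m=2$. Concavity of $\arctan$ gives $\tau\zeta\ge(1-2\ep)b_n$, which proves the first assertion. For $\hat k_S$ we take $m=N$.

\emph{Step 5: the case $s>1$.} We show again that $k-k'\le CK\beta^N$. This is trivial if $\beta^N\ge1/2$, so assume $\beta^N<1/2$. Now $\nu_\Sigma$ has mass $p-k$ at $x=0$, while $\nu'$ is supported on $[x_0,\infty)$, where $x_0=(s-1)/R$. By \eqref{key},
\[
p-k\le p\sup_{x\ge x_0}u(x)^N+o(K).
\]
For small $\kappa$ the supremum is therefore at least $1/2$. By the shape of $u$, this forces $x_0<r'$ and $u(x_0)^N\ge1/2$.

Consider $g=u^N\{1+2N(1-u)\}$. It is nonnegative on $[0,\infty)$, equals $1$ at $0$, and is at most $(1+4N)\beta^N$ on $[r',\infty)$. Bernoulli's inequality gives
\[
g(x_0)\ge u(x_0)^N+N\{1-u(x_0)\}\ge1.
\]
Using \eqref{key} with $m=N$ and $m=N+1$, we get
\[
p-k'\le\int g\,d\nu'\le p-k+(1+4N)k\beta^N+o(K)\beta^N,
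\]
as claimed.

Finally, for $\hat k_S$ we have $N\tau\zeta\ge2(1-3\ep)b_n$. Hence $\beta^N\le2^Ne^{-N\tau\zeta}\le2^N\sech^2\{(1-\delta)b_n\}$, which proves the second assertion. \eop

\subsection{Proof of Theorem \ref{thm4}}

Let $R=(1+\ep_0)\max(1,\sqrt c)$ and $r'=\theta/R$. Choose $\ep_0>0$ so small that $\alpha>\alpha_0(1/R,r')$. In the coordinate $x=(w-1)/R$, the bulk lies in $\cI=[-1/R,0]$ and the spikes lie in $[r',\infty)$. Put $\cJ=[r',1]$. Take $\Phi_\alpha$ and $x_*$ from Lemma~\ref{L5}(ii), and let $\gamma=\Phi_\alpha(x_*)<\alpha$.

Fix a small $\ep>0$, and put $\eta=e^{-1/\ep}$ and $L=\log p$. Below, $O(\ep)$ denotes a quantity bounded by $\ep$ times a constant that does not depend on $\ep$ or $n$.

\emph{Step 1: a test function.} The function $\Phi_\alpha$ is bounded, superharmonic, and tends to zero at every point of $\partial\mathbb D$ other than $1$. By the Riesz decomposition,
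\[
\Phi_\alpha(x)=\int G(x,y)\,d\mu(y),\qquad G(x,y)=\log\Big|\frac{1-xy}{x-y}\Big|,
\]
for a positive measure $\mu$ on $\cI\cup[r',1)$. As $T\to\infty$, the continuous functions $\int_{y\le1-1/T}\min\{G(x,y),T\}\,d\mu(y)$ increase to $\Phi_\alpha(x)$. By Dini's theorem the convergence is uniform on $\cI\cup[r',1-\eta]$.

Fix a large $T$. Approximate the restriction of $\mu$ to $\{y\le1-1/T\}$ weakly by a measure $N^{-1}\sum_i\delta_{y_i}$, with finitely many $y_i\in\cI\cup[r',1)$. The function $B_0(x)=\prod_i(x-y_i)/(1-y_ix)$, which does not depend on $n$, then satisfies
\[
|B_0|^{1/N}\le e^{-1+\ep}\text{ on }\cI,\qquad|B_0|^{1/N}\le e^{-\alpha+\ep}\text{ on }[r',1-\eta],\qquad|B_0|^{1/N}\ge e^{-\gamma-\ep}\text{ near }x_*.
\]
Also $|B_0|\le1$ on $\overline{\mathbb D}$. With $\ell=\lceil\ep L\rceil$, define
\[
B(x)=(1-x)^\ell B_0(x)^{2\lceil L/(2N)\rceil},\qquad g(x)=\int_x^1B\Big/\int_0^1B,
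\]
and set $g=0$ on $[1,\infty)$. We have $B\ge0$ on $[-1,1]$, and $\eta^\ell\le1/p$. For large $n$, it follows that $B\le p^{-1+O(\ep)}$ on $\cI$, $B\le p^{-\alpha+O(\ep)}$ on $\cJ$, and $\int_0^1B\ge p^{-\gamma-O(\ep)}$. Consequently $g\ge0$ on $[-1,\infty)$, and
\begin{equation}\label{gprop}
\begin{gathered}
1\le g\le1+p^{\gamma-1+O(\ep)}\ \text{ on }\cI,\qquad g\le p^{\gamma-\alpha+O(\ep)}\ \text{ on }[r',\infty),\\
|g(x)|\le p^{\gamma+O(\ep)}|1-x|^{\ell+1}\ \text{ on }\overline{\mathbb D}.
\end{gathered}
\end{equation}

\emph{Step 2: bounds for $D$.} Let $w_0=1-R\le-\ep_0$ and $\varrho=\ep_0/2$. Choose $\eta_1>0$ with $\eta_1\le\eta/2$ and $4\eta_1^2/\varrho^2\le\ep$. Apply Lemma~\ref{L2} to
\[
\cA=\{w:R-\varrho\le|w-1|\le R+1+\varrho,\ \im w\ge\eta_1\}.
\]
Again we need only treat $k'=\hat k_G<k$. Then some $\nu'\in\cM(k')$ has $|D|\le CL$ on $\cA$ and on its mirror image.

On the rectangle $|\re(w-w_0)|\le\varrho$, $|\im w|\le\eta_1$, the function $D$ is analytic and bounded by $Cp$. Consider $D(w)\exp\{-2L(w-w_0)^2/\varrho^2\}$. It is bounded by $C$ on the vertical sides and by $CLp^{\ep/2}$ on the horizontal sides. On the arc of $|w-1|=R$ inside the rectangle we have $|\re(w-w_0)|\le\eta_1$. The maximum principle therefore gives $|D|\le CLp^{\ep}$ on this arc.

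Thus $|D|\le CLp^\ep$ on the whole circle $|x|=1$, except on an arc contained in $\{|1-x|\le\eta\}$. On that arc we use $|D|\le Cp/|1-x|$.

\emph{Step 3: conclusion.} As in the previous proof, Cauchy's formula applies. With Step 2, \eqref{gprop} and $\eta^\ell\le1/p$, it gives
\[
\Big|\int g\,d(\nu_\Sigma-\nu')\Big|=\frac1{2\pi}\Big|\oint_{|x|=1}g(x)D(w)\,dw\Big|\le p^{\gamma+O(\ep)}.
\]
Since $\nu'$ gives mass at least $p-k'$ to $\cI$,
\[
p-k'\le\int g\,d\nu'\le(p-k)\{1+p^{\gamma-1+O(\ep)}\}+Kp^{\gamma-\alpha+O(\ep)}+p^{\gamma+O(\ep)}.
\]
So $k-k'\le p^{\gamma+O(\ep)}$. Taking $\ep$ small proves the theorem with $\delta=(\alpha-\gamma)/2$. \eop

\section{Proofs of auxiliary lemmas}\label{secaux}

\subsection{Proof of Lemma \ref{L1}}

We use the leave-one-out method \citep{BS10}, arranged so that no bound involves $\|\Sigma\|$. In this proof, $A\lesssim B$ means $A\le C\chi(z)^CB$.

Let $\Sigma_+$ be obtained from $\Sigma$ by replacing each $\lambda_j$ with $\max(\lambda_j,1)$. Put
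\[
T=\Sigma_+^{-1},\qquad u_i=(\Sigma T)^{1/2}y_i/\sqrt n,\qquad r_i=x_i/\sqrt n=\Sigma_+^{1/2}u_i,\qquad V=\sum_iu_iu_i^\top,
\]
\[
G=(S-z)^{-1},\qquad\Gamma=\Sigma_+^{1/2}G\Sigma_+^{1/2}=(V-zT)^{-1}.
\]
On these matrices, a subscript $1$ or $12$ means that the corresponding observations have been removed. Let $\E_1$ denote expectation over $y_1$. For a matrix $B$ independent of $y_1$, expanding the square gives
\begin{equation}\label{quad}
\E_1|u_1^\top Bu_1-\E_1u_1^\top Bu_1|^2\le C\|B\|_F^2/n^2\le C\|B\|^2/n.
\end{equation}

\emph{Step 1: two good events.} Let $\cE=\{\|Y\|_F^2\le2np\}$, whose probability tends to one. On $\cE$, at most $n/4$ eigenvalues of $YY^\top/n$ exceed $8p/n$. The matrix $\Sigma$ is at most $I$ plus a matrix of rank $k\le n/4$. Hence at least $n/2$ eigenvalues of $XX^\top/n$ are at most $8p/n$. This gives $\im\hat m\gtrsim1$ on $\cE$, and so $m=\E\hat m$ satisfies $\im m\gtrsim1$.

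Next we show that, for some constant $c_0>0$,
\begin{equation}\label{small}
\PP(V_{12}+T\succeq c_0I)\ge1-e^{-n/C}.
\end{equation}
We use the small-ball argument of \citet{KM15}. Let $\Pi$ project onto the eigenvectors of $\Sigma$ with eigenvalue above $1$. Let $v$ be a real unit vector and $\delta_0\in(0,1/2)$. If $|(I-\Pi)v|\ge\delta_0$, then $v^\top Tv\ge\delta_0^2$. Otherwise $\tilde v=(\Sigma T)^{1/2}v$ satisfies $3/4\le|\tilde v|^2\le1$ and $|(I-\Pi)\tilde v|\le\delta_0$.

Let $\phi(t)=\min(t^2,4M_4)$. Then $\E\phi(y_1^\top\tilde v)\ge3/4-\E(y_1^\top\tilde v)^4/(4M_4)\ge1/2$. By symmetrization and contraction,
\[
\E\sup_{\tilde v}\Big\{\E\phi(y_1^\top\tilde v)-\frac1{n-2}\sum_{i\ge3}\phi(y_i^\top\tilde v)\Big\}\le C\,\frac{\sqrt k+\delta_0\sqrt p}{\sqrt n}\le\frac18
\]
when $\kappa$ and $\delta_0$ are small. By the bounded differences inequality, the supremum is at most $1/4$ outside an event of probability $e^{-n/C}$. Off that event, $v^\top V_{12}v\ge1/8$ for all such $v$. This proves \eqref{small}.

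For $a,b\ge0$ we have $|a-zb|\ge(a+b)\im z/(1+|z|)$. Hence $\|\Gamma_1\|\lesssim1$ on the event $\cB=\{V_1+T\succeq c_0I\}$, which does not depend on $y_1$. On the smaller event in \eqref{small}, we also have $\|\Gamma_{12}\|\lesssim1$.

\emph{Step 2: variances.} Put
\[
q=u_1^\top\Gamma_1u_1=r_1^\top G_1r_1,\qquad\bar q=\E_1q,\qquad\beta=(1+q)^{-1},\qquad\bar\beta=(1+\bar q)^{-1}.
\]
Since $\im(zq)\ge0$, both $|\beta|$ and $|\bar\beta|$ are at most $|z|/\im z$. The Sherman--Morrison formula gives
\begin{equation}\label{rank}
Gr_1=\beta G_1r_1,\qquad|\tr B(G-G_1)|\le\|B\|/\im z\quad\text{for every }B.
\end{equation}
Write $\varphi=\tr G_1-\tr G=\beta H$, where $H=u_1^\top\Gamma_1T\Gamma_1u_1$, and let $\bar H=\E_1H$. Then
\[
\varphi-\bar\beta\bar H=\bar\beta\{H-\bar H-\varphi(q-\bar q)\}.
\]
By \eqref{quad}, \eqref{small} and \eqref{rank}, $\E|\varphi-\bar\beta\bar H1_\cB|^2\lesssim1/n$. The Efron--Stein inequality yields
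\begin{equation}\label{var}
\Var(n\hat m)=\Var(\tr G)\lesssim1.
\end{equation}

Similarly, $\beta-\bar\beta=-\beta\bar\beta(q-\bar q)$ gives $\E|\beta-\bar\beta|^2\lesssim1/n$. The matrix $\Gamma_1-\Gamma_{12}$ has rank at most one. On the event in \eqref{small}, removing the second observation therefore changes $\bar q=\tr(\Sigma T\Gamma_1)/n$ by at most $(\|\Gamma_1\|+\|\Gamma_{12}\|)/n\lesssim1/n$. Efron--Stein gives $\Var\bar\beta\lesssim1/n$, and so $\Var\beta\lesssim1/n$.

\emph{Step 3: the mean.} We have $r_1^\top Gr_1=1-\beta$ and $\tr(SG)=p+z\tr G=n(1+z\hat m)$. Hence $\beta_0:=\E\beta=-zm$. Let
\[
\bar G=(\beta_0\Sigma-z)^{-1}=-z^{-1}(I+m\Sigma)^{-1}.
\]
For $\lambda\ge0$ we have $|1+\lambda m|\ge\max(\lambda\im m,\ \im m/|m|)$, so $\|\Sigma_+\bar G\|\lesssim1$. From $G-\bar G=\bar G(\beta_0\Sigma-S)G$ and \eqref{rank},
\begin{equation}\label{bias}
|\E\tr G-\tr\bar G|\le n|\beta_0\E\bar\xi-\E(\beta\xi)|+|\beta_0|\,\|\Sigma\bar G\|/\im z,
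\end{equation}
where $\xi=r_1^\top G_1\bar Gr_1=u_1^\top\Gamma_1\bar Gu_1$ and $\bar\xi=\E_1\xi=\tr(G_1\bar G\Sigma)/n$.

We have $|\bar\xi|\lesssim1$, and $\Var\bar\xi\lesssim1/n$ by \eqref{rank} and Efron--Stein. Together with \eqref{quad} and \eqref{small}, this gives $\E|\xi1_\cB-\E\bar\xi|^2\lesssim1/n$. Now
\[
\E(\beta\xi)-\beta_0\E\bar\xi=\E\{(\beta-\beta_0)(\xi1_\cB-\E\bar\xi)\}-\beta_0\E(\bar\xi1_{\cB^c})+\E(\beta\xi1_{\cB^c}).
\]
The first term is $\lesssim1/n$ by Cauchy--Schwarz, and the second is $\lesssim e^{-n/C}$. For the third, $r_1r_1^\top\preceq S$ implies $|Gr_1|^2\le\|GSG^*\|\lesssim1$. So $|\beta\xi|=|r_1^\top G\bar Gr_1|\lesssim|u_1|$. As $u_1$ is independent of $\cB$ and $\E|u_1|\le C$, the third term is also $\lesssim e^{-n/C}$.

Thus the left side of \eqref{bias} is $\lesssim1$. Multiplying it by $|z|$ gives
\[
\Big|n(1+zm)-\sum_j\frac{\lambda_jm}{1+\lambda_jm}\Big|\lesssim1.
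\]
Finally, on $\cE$ and for every $\lambda\ge0$,
\[
\Big|\frac{\lambda m}{1+\lambda m}-\frac{\lambda\hat m}{1+\lambda\hat m}\Big|\le\frac{|m|\,|m-\hat m|}{\im m\,\im\hat m}\lesssim|m-\hat m|.
\]
Combining the last two displays with \eqref{var} completes the proof. \eop

\subsection{Proof of Lemma \ref{L2}}

We first check that $\hat s\in[1/C,C]$ with probability tending to one. Only $\hat k_S$ needs an argument. Let $d^0_j$ be the eigenvalues of $Y^\top Y/n$. Weyl's inequalities give $d^0_j\le d_j\le d^0_{j-k}$. For small $\kappa$ the claim follows from the Marchenko--Pastur law, whose only possible atom is at zero and has mass $(1-1/c)_+$.

On the event $\hat s\in[1/C,C]$, a change of variables and Lemma~\ref{L1} show that $Q(\nu_\Sigma)=O_p(1)$. Moreover, $e(\cdot\,;\nu)$ is analytic. By the mean value inequality, for each compact $\mathcal Z\subset\C^+$,
\begin{equation}\label{sup}
\sup_{\mathcal Z}|e(\cdot\,;\nu)|\le C_{\mathcal Z}\,Q(\nu)\qquad\text{for all }\nu.
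\end{equation}
Since $\nu_\Sigma\in\cM(k')$ for every $k'\ge k$, we may take $k'=\max(k,\lfloor\log K\rfloor)$ in \eqref{crit}. This proves (i).

For (ii), put
\[
\psi(w)=w+\frac1n\sum_j\frac{\lambda_jw}{w-\lambda_j},\qquad A(w)=\frac1n\sum_j\frac{\lambda_j^2}{|w-\lambda_j|^2}.
\]
Direct computation gives
\begin{gather}
\im\psi(w)=\{1-A(w)\}\im w,\qquad e(z;\nu_\Sigma)=n\{\psi(\hat w(z))-z\}/\hat w(z),\label{id1}\\
\psi(w)-\psi(v)=(w-v)\Big\{1-\frac1n\sum_j\frac{\lambda_j^2}{(w-\lambda_j)(v-\lambda_j)}\Big\},\label{id2}\\
e(z;\nu_\Sigma)-e(z;\nu')=\hat w(z)D(\hat w(z)).\label{id3}
\end{gather}

Let $\cA'$ be the closed $\varrho$-neighbourhood of $\cA$, with $\varrho$ so small that $\cA'\subset\{w\in\C^+:|w-1|>R_0\}$. For $w\in\cA'$, every bulk eigenvalue satisfies $\lambda/|w-\lambda|\le1/|w-1|$. In the general model this follows from $|w-\lambda|\ge|w-1|-(1-\lambda)$ and $|w-1|\ge1$. Every spike satisfies $\lambda/|w-\lambda|\le|w|/\im w$. So for small $\kappa$ and large $n$, we have $A\le1-\ep$ on $\cA'$ for some constant $\ep>0$. By \eqref{id1}, $\psi(\cA')$ lies in a fixed compact set $\mathcal Z\subset\C^+$.

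On $\cE$, the function $\hat w$ is bounded on $\mathcal Z$. By \eqref{sup} and \eqref{id1},
\[
\sup_{z\in\mathcal Z}|\psi(\hat w(z))-z|=O_p(1/n).
\]
In particular, with probability tending to one, $\im\psi(\hat w(z))>0$ on $\mathcal Z$, and hence $A(\hat w(z))<1$ there. Apply \eqref{id2} with $v\in\cA'$ and $w=\hat w(\psi(v))$. By Cauchy--Schwarz, the expression in braces has modulus at least $1-\sqrt{1-\ep}$. Therefore
\[
\sup_{v\in\cA'}|\hat w(\psi(v))-v|=O_p(1/n).
\]
When this supremum is below $\varrho$, Rouch\'e's theorem shows that every $w\in\cA$ equals $\hat w(z)$ for some $z\in\mathcal Z$. Then \eqref{id3} and \eqref{sup} give $\sup_\cA|D|\le C\{Q(\nu_\Sigma)+Q(\nu')\}$ for all $\nu'$. If $\hat k<k$, some $\nu'\in\cM(\hat k)$ has $Q(\nu')<\log(K+2)$, and (ii) follows. \eop

\subsection{Proof of Lemma \ref{L3}}

Change the law of the $\xi_j$ from $\pi_0$ to $\pi_1$ one index at a time. At step $j$, condition on $(\xi_i,v_i)_{i\ne j}$. The data along these $P-1$ directions have the same law before and after the change, and they are independent of the remaining data. The remaining data follow a one-spike model in dimension $q=p-P+1$, with a uniformly distributed spike direction $v$. It suffices to bound the distance in this model by $C(\epsilon+e^{-n/C})$. We use a truncated second moment calculation, in the spirit of \citet{PWBM18}.

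Let $Z$ be an $n\times q$ standard Gaussian matrix. All norms below refer to its law. For $\vartheta>-1$, the likelihood ratio of the model with covariance $I+\vartheta vv^\top$, averaged over $v$, is
\[
L_\vartheta(Z)=(1+\vartheta)^{-n/2}\,\E_v\exp\Big\{\frac{\vartheta|Zv|^2}{2(1+\vartheta)}\Big\}.
\]
For $\vartheta\ge0$ the data can be written as $Z+\sqrt\vartheta\,gv^\top$ with $g\sim N(0,I_n)$. Hence also
\begin{equation}\label{mix}
L_\vartheta(Z)=\E_{g,v}\exp\{\sqrt\vartheta\,g^\top Zv-\vartheta|g|^2/2\}.
\end{equation}
Expand \eqref{mix} in Hermite polynomials $\mathrm{He}_j$. The odd terms vanish by symmetry. Since $L_\vartheta(Z)$ is analytic in $|\vartheta|<1$, we obtain on that whole range
\[
L_\vartheta=\sum_{m\ge0}\vartheta^mf_m,\qquad f_m(Z)=\frac1{(2m)!}\E_{g,v}\big\{|g|^{2m}\,\mathrm{He}_{2m}(g^\top Zv/|g|)\big\}.
\]
The $f_m$ are orthogonal. With $g',v'$ independent copies of $g,v$,
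\[
a_m:=\|f_m\|_2^2=\frac{\E(g^\top g')^{2m}\,\E(v^\top v')^{2m}}{(2m)!}\le\frac{\E|g|^{2m}}{\prod_{i<m}(q+2i)}=\prod_{i<m}\frac{n+2i}{q+2i}\le\max(1,n/q)^m.
\]

Choose $\ep,\kappa>0$ so that $(1+\ep)\rho^2cn/q\le\rho$ for large $n$. Put
\[
t_m=\frac{\E\big[|g|^{2m}1\{|g|^2\le(1+\ep)n\}\big]}{\E|g|^{2m}}=\PP\{\chi^2_{n+2m}\le(1+\ep)n\},\qquad\tilde L_\vartheta=\sum_{m\ge0}t_m\vartheta^mf_m.
\]
Then $t_m^2a_m\le\{(1+\ep)n/q\}^m$, so this series converges in $L^2$ for $|\vartheta|\le\rho\sqrt c$. We claim that
\[
\|L_\vartheta-\tilde L_\vartheta\|_1\le Ce^{-n/C}\qquad\text{for }-\rho\min(1,\sqrt c)\le\vartheta\le\rho\sqrt c.
\]
For $\vartheta\ge0$, the function $\tilde L_\vartheta$ is \eqref{mix} with the expectation restricted to $|g|^2\le(1+\ep)n$, because $|g|$ and $g/|g|$ are independent. The $L^1$ distance is then $1-t_0\le e^{-n/C}$. For negative $\vartheta$ in the stated range, $\vartheta^{2m}a_m\le\rho^m$. Hence $\|L_\vartheta-\tilde L_\vartheta\|_2^2\le\sum_m(1-t_m)^2\rho^m$, and $1-t_m\le e^{-n/C}$ for $m\le\ep n/4$. This proves the claim.

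Finally, by orthogonality,
\[
\Big\|\int\tilde L_{\rho\sqrt c\,x}\,d(\pi_0-\pi_1)(x)\Big\|_2^2\le\epsilon^2\sum_{m\ge1}t_m^2a_m(\rho^2c)^m\le\frac{\epsilon^2}{1-\rho}.
\]
Summing the resulting bounds over the $P$ steps proves the lemma. \eop

\subsection{Proof of Lemma \ref{L4}}

The map $x(t)=(t-a)/(t+a)$ sends the right half-plane onto $\mathbb D$, with $x(a)=0$ and $x(1)=r$. For $t=\cos\phi$, put $F(t)=\sin\phi\,\sinh(\tau\phi)$. This expression is even in $\phi$, so $F$ is analytic on $\re t>-1$. Its zeros in $\re t\ge0$ are the points $t_j=\cosh(\pi j/\tau)$, $j\ge0$. They are simple, with
\[
F'(t_j)=-(-1)^j\tau/e_j,\qquad e_0=1/2,\quad e_j=1\ \ (j\ge1).
\]

For a polynomial $g$, integrate $g(x(t))/\{(t-a)F(t)\}$ around the part of the right half-plane inside the ellipse $\im\phi=(j+1/2)\pi/\tau$, and let $j\to\infty$. On this ellipse $|\sinh\tau\phi|\ge1$ and $|dt|=|\sin\phi|\,|d\phi|$, so its contribution tends to zero. On the imaginary axis, $|F(iy)|\ge\sqrt{1+y^2}\,\sinh(\tau\pi/2)$, and
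\[
\int_{\mathbb R}\frac{dy}{\sqrt{(a^2+y^2)(1+y^2)}}\le\frac\pi a.
\]
With $x_j=x(t_j)\in[r,1)$ and $w_j=e_jF(a)/\{\tau(t_j-a)\}>0$, the residue theorem gives
\begin{equation}\label{interp}
\Big|g(0)-\sum_{j\ge0}(-1)^jw_jg(x_j)\Big|\le\frac{F(a)}{2a\sinh(\tau\pi/2)}\sup_{\mathbb D}|g|.
\end{equation}

We next bound $W=\sum_jw_j$. Let $\lambda=2\sin(\zeta/2)$, so that $t_j-a\ge(\pi^2j^2/\tau^2+\lambda^2)/2$. Since $\sum_{j\in\mathbb Z}(\pi^2j^2+y^2)^{-1}=\coth(y)/y$,
\[
W\le\frac{F(a)\coth(\tau\lambda)}\lambda=\cos(\zeta/2)\sinh(\tau\zeta)\coth(\tau\lambda)\le\cosh(\tau\zeta).
\]
The last step uses $\tanh(\tau\lambda)\ge(\lambda/\zeta)\tanh(\tau\zeta)$, which follows from concavity, and $\lambda/\zeta\ge\cos(\zeta/2)$.

Let $m_0=\sum_j(-1)^jw_j$ and $W_0=\sum_{j\text{ even}}w_j=(m_0+W)/2$. Taking $g=1$ in \eqref{interp} gives $m_0\ge1-\epsilon_*>0$. Define
\[
\pi_1=\frac1{W_0}\sum_{j\text{ even}}w_j\delta_{x_j},\qquad\pi_0=\frac1{W_0}\Big(m_0\delta_0+\sum_{j\text{ odd}}w_j\delta_{x_j}\Big).
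\]
Both are probability measures, and
\[
\pi_0(\{0\})=\frac{2m_0}{m_0+W}\ge\frac{2(1-\epsilon_*)}{1+\cosh(\tau\zeta)}=(1-\epsilon_*)\sech^2(\tau\zeta/2).
\]
The moment bound follows from \eqref{interp} with $g(x)=x^m$, because $W_0\ge w_0\ge F(a)/(2\tau)$. \eop

\subsection{Proof of Lemma \ref{L5}}

The map $v=4x/(1+x)^2$ sends the upper half of $\mathbb D$ onto $\C^+$. It takes $\cI$ to $[-1/\varpi,0]$, the gap $(0,r)$ to $(0,s)$, $\cJ$ to $[s,1]$, and the semicircle to $(1,\infty)$. Here $1/\varpi=\infty$ if $h=1$. On $\C^+$, define $f$ by $f(0)=0$ and
\[
f'(v)=\frac1{1-v}\sqrt{\frac{s-v}{v(1+\varpi v)}},
\]
with the branch that is positive on $(0,s)$.

Following this branch along the real axis, we find that $f'$ is real on $(-\infty,-1/\varpi)$ and on $(0,s)$. It equals $-i|f'|$ on $(-1/\varpi,0)$ and on $(s,1)$, and it equals $i|f'|$ on $(1,\infty)$. Put
\[
A=f(s),\qquad B=\pi\sqrt{(1-s)/(1+\varpi)}.
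\]
The real part of $f$ is bounded. It equals $0$ on $(-1/\varpi,0)$ and $A$ on $(s,1)$. The pole of $f'$ at $1$ adds $B$, so it equals $A+B$ on $(1,\infty)$. By \eqref{alpha}, $\alpha_0=B/(A+B)$. When $h=1$, we have $f'(v)\sim i/v$ at infinity, so $A+B=\pi$. This confirms that $\alpha_0(1,r)=\sqrt{1-s}=(1-r)/(1+r)$.

Extend $1-\re f(v(x))/(A+B)$ to the lower half of $\mathbb D$ by symmetry. Its normal derivative vanishes on the real segments outside $\cI\cup\cJ$, so it is harmonic in $\mathbb D\setminus(\cI\cup\cJ)$. It is bounded, with boundary values $1$ on $\cI$, $\alpha_0$ on $\cJ$ and $0$ on the circle. Hence it equals $\Phi_{\alpha_0}$. In particular,
\[
0<\Phi_{\alpha_0}(x)-\alpha_0\le C(r-x)^{3/2},\qquad0<x<r.
\]
For every $\alpha$,
\[
\Phi_\alpha-\alpha=(\Phi_{\alpha_0}-\alpha_0)-(\alpha-\alpha_0)(1-\omega_\cJ),
\]
which proves (i).

Removing the slit $\cI$ can only increase $\omega_\cJ$. With $t(x)=(1-r)(1+x)/\{(1+r)(1-x)\}$, the harmonic measure of $\cJ$ in $\mathbb D\setminus\cJ$ is $1-(2/\pi)|\re\arccos t(x)|$. Thus $1-\omega_\cJ(x)\ge C^{-1}(r-x)^{1/2}$ on $(0,r)$. If $\alpha>\alpha_0$, it follows that $\Phi_\alpha(x)<\alpha$ for $x$ slightly below $r$.

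It remains to prove superharmonicity. The function $\Phi_{\alpha_0}$ is continuous on $\mathbb D$ and attains its maximum on $\cI$. On $(s,1)$, the upward derivative of $\re f$ is $|f'|>0$. So every point of $(r,1)$ is a local maximum of $\Phi_{\alpha_0}$. The super-mean-value inequality therefore holds locally everywhere except possibly at $r$, and a single point is removable. Hence $\Phi_{\alpha_0}$ is superharmonic. So is $\Phi_1$, which attains its maximum on both slits. For $\alpha_0<\alpha\le1$, the function $\Phi_\alpha$ is a convex combination of these two. \eop

\end{document}
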